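\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GSO}{\mathrm{GSO}}
\newcommand{\GE}{\mathrm{GE}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
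\newcommand{\cW}{\mathcal{W}}
\renewcommand{\Re}{\mathrm{Re}}

\title{On the poles of the complete $L$-functions for $\GL_6$, $\GSO_{12}$ and $\GE_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\pi$ be a globally generic cuspidal representation of $\GL_6$, $\GSO_{12}$ or $\GE_6$ over a number field. We prove
that the complete exterior cube, half-spin or degree $27$ $L$-function of $\pi$, twisted by any Hecke character, is
holomorphic apart from possible simple poles at $s=0,1$. Nothing is assumed about the local components of $\pi$. For the
degree $56$ $L$-function of $\GE_7$ we obtain the same conclusion under a bound towards the Ramanujan conjecture.
\end{abstract}
\maketitle

\section{Introduction}
Let $F$ be a number field with ring of adeles $\A$. Let $G_0$ be one of the split groups $\GL_6$, $\GSO_{12}$, $\GE_6$,
$\GE_7$, where the last two are the similitude groups with simply connected derived group and center $\mathbb G_m$. Let
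$\rho_0$ be the exterior cube, a half-spin, a $27$-dimensional or a $56$-dimensional irreducible representation of the
dual group, respectively. To allow twists, put $G=G_0\times\GL_1$ and $\rho=\rho_0\boxtimes\mathrm{std}$. Let
$\pi=\pi_0\boxtimes\chi$ be a unitary, globally generic, cuspidal automorphic representation of $G(\A)$. The $L$-function
attached to $\pi$ and $\rho$ has been studied in two ways:
\begin{itemize}
\item (LS) the Langlands--Shahidi method (\cite{Sh88}, \cite{Sh90}), which defines a local factor at every place and
gives the meromorphic continuation and the functional equation of the complete $L$-function
$L(s,\pi,\rho)=\prod_vL(s,\pi_v,\rho)$;
\item (RS) the Rankin--Selberg integrals of Ginzburg--Rallis (\cite{GR}) and Ginzburg (\cite{G1}, \cite{G2}), which
control the poles of the partial $L$-function $L^S(s,\pi,\rho)$.
\end{itemize}

Langlands' conjectures predict that $L(s,\pi,\rho)$, suitably normalized, has no poles other than $s=0,1$. This is
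necessary for the existence of the functorial lift along $\rho$, and it does not follow from (RS). Indeed, the Ramanujan
conjecture is open, so an archimedean or ramified factor might have a pole with $\frac12\le\Re(s)<1$. One has to show that
$L^S(s,\pi,\rho)$ vanishes at every such point, to at least the same order.

The corresponding problem was solved for the triple product by Ikeda (\cite{Ik}) and for the symmetric cube by
Kim--Shahidi (\cite{KS}). For the exterior square, see Miller--Schmid (\cite{MS}) and the recent work of Jo--Yadav
(\cite{JY}). For the $L$-functions above, the closest results known to us are those of Kim (\cite{K99}, \cite{K05},
\cite{K08}). They rest on (LS), and they require either that $\pi$ is not fixed by a certain Weyl element, or local
assumptions such as the existence of a tempered unramified component. We remove these restrictions for the first three
groups.

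\subsection{Main results}

\subsubsection{The character $\eta$}
The dual group $\hat G$ preserves up to scalars a symplectic form on the space $V$ of $\rho$ or, if $G_0=\GE_6$, a cubic
form. The multiplier is a central cocharacter $\zeta$ of $G$. Put $\eta=\omega_\pi\circ\zeta$, where $\omega_\pi$ is the
central character. For $G_0=\GL_6$ we have $\eta=\omega_{\pi_0}\chi^2$. Twisting $\chi$ by $|\cdot|^{it}$ only translates
$s$, so we normalize $\pi$ by asking that $\eta$ be trivial on $\mathbb R_{>0}\subset\A^\times$.

\begin{thm}\label{T:main}
Let $G_0$ be $\GL_6$, $\GSO_{12}$ or $\GE_6$. Then $L(s,\pi,\rho)$ is holomorphic on $\C$, except for at most simple poles
at $s=0$ and $s=1$. It is entire unless $\eta^2=1$, and for $\GE_6$ it is entire unless $\eta=1$. Moreover, it has a pole
at $s=1$ if and only if $L^S(s,\pi,\rho)$ has one.
\end{thm}

\begin{Remark}
By \cite{GR}, the partial exterior cube $L$-function is holomorphic at $s=1$ unless $\omega_{\pi_0}\chi^2$ is a
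non-trivial quadratic character. Hence the complete exterior cube $L$-function is entire outside this case. The
representations for which the pole does occur are the quadratic automorphic inductions determined by Yamana (\cite{Ya}).
\end{Remark}

\subsubsection{The group $\GE_7$}
Let $\nu_v$ be the real exponent of $\pi_v$ in the Langlands classification, so that $\nu_v=0$ when $\pi_v$ is tempered.
Consider the condition
\begin{equation}\label{E:bound}
|\langle\nu_v,\alpha^\vee\rangle|<1\quad\text{for all places $v$ and all coroots $\alpha^\vee$}.
\end{equation}

\begin{thm}\label{T:E7}
Let $G_0=\GE_7$ and assume \eqref{E:bound}. Then the conclusions of Theorem~\ref{T:main} hold.
\end{thm}

\begin{Remark}
Condition \eqref{E:bound} is known for $\GL_6$ and $\GSO_{12}$, and we circumvent it for $\GE_6$. We have not been able to
remove it for $\GE_7$.
\end{Remark}

\subsection{Idea of the proof}
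By the functional equation, only the half-plane $\Re(s)\ge\frac12$ matters. We do not analyze the local Rankin--Selberg
integrals at the bad places. Instead we compare the global integral with the one-variable Mellin transforms $Z(s,W_v)$ of
Whittaker functions along the highest weight of $\rho$. We show that $L^S(s,\pi,\rho)\prod_{v\in S}Z(s,W_v)$ is, up to an
abelian factor, a finite sum of global integrals. Next, the weights of $\rho$ that can give a local pole in
$\Re(s)\ge\frac12$ turn out to be the vertices of a simplicial face of the weight polytope. These poles therefore belong to
the standard $L$-factor of some $\GL_k\to G$, and $Z(s,W_v)$ specializes to the Hecke integral of this $\GL_k$.

The global integrals are those of \cite{GR}, \cite{G1} and \cite{G2}. We unfold them again, because we have to reverse each
step. The unfolding is organized by deforming a cocharacter, as in \cite{GGS}. The use of the Dixmier--Malliavin theorem
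to remove an integration goes back to Jacquet--Shalika (\cite{JS90}). The strategy of matching only the local poles in
$\Re(s)\ge\frac12$ occurs in \cite{Ik} and \cite{HZ}, and that of varying the induced model of $\pi_v$ occurs in
\cite{MS}.

\subsection{Contents}
In \S\ref{S:int} we collect the facts about local factors that we use and define the integrals. The two kinds of
integrals are compared in \S\ref{S:comp}. The local analysis and the proofs of the theorems are in \S\ref{S:proof}.

\subsection{Conventions}
We write $[X]=X(F)\backslash X(\A)$ and fix a non-trivial character $\psi$ of $F\backslash\A$. Let $B=TN$ be a Borel
subgroup of $G$. Weights of $V$ are regarded as cocharacters of $T$, and $\mu$ is the highest one. Let $\dd:G\to\GL_1$ be
the second projection, so that $\dd(\mu(t))=t$. Twists by characters of $\GL_1$ are taken through $\dd$. Induction is
normalized. Cusp forms, sections and Whittaker functions are smooth, but need not be $K$-finite. Since $G$ has connected
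center, $\pi$ is generic for every non-degenerate character of $[N]$. Positive constants coming from Haar measures are
suppressed.

\section{Local Factors and Global Integrals}\label{S:int}

\subsection{Langlands--Shahidi factors}
The group $\rho(\hat G)$ is a maximal Levi subgroup of the adjoint complex group of type $E_6$, $E_7$, $E_7$, $E_8$
respectively. The first layer of the nilradical is $V$. The second layer is zero for $\GE_6$ and is the character $\zeta$
otherwise. Dually, a maximal Levi subgroup of the split simply connected group maps to $G$, and $L(s,\pi_v,\rho)$ is
Shahidi's factor for a generic constituent of the pull-back of $\pi_v$ (see \cite[\S2]{K05}). Local factors have no zeros.
We use the following facts.

\smallskip\noindent
(L1) One has $L(s,\pi,\rho)=\epsilon(s,\pi,\rho)L(1-s,\tilde\pi,\rho)$ with $\epsilon$ entire and nowhere zero
(\cite[Theorem 7.7]{Sh90}).

\smallskip\noindent
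(L2) One has $\pi_v\cong\Ind_L^G\tau$, the full parabolically induced representation, where $L\supset T$ is the Levi
subgroup defined by $\nu_v$ and $\tau$ is irreducible, generic and essentially tempered with exponent $\nu_v$ (\cite{Vo},
\cite{HM}, \cite{HO}). For a weight $\kappa$ of $V$, put
\[
x(\kappa)=-\langle\nu_v,\kappa\rangle .
\]
If $V=\bigoplus V_j$ is the decomposition into irreducible $\hat L$-modules, then
$L(s,\pi_v,\rho)=\prod_jL(s,\tau,V_j)$ by definition (\cite[\S7]{Sh90}). The factor $L(s,\tau,V_j)$ is holomorphic for
$\Re(s)>x(\kappa)$, where $\kappa$ is any weight of $V_j$ (\cite{HO}, \cite{Sh85}). As $\pi_v$ is unitary,
$\langle\nu_v,\zeta\rangle=0$ and $-\nu_v$ is conjugate to $\nu_v$ under the Weyl group.

\smallskip\noindent
(L3) If $V_j=\C^a\otimes\C^b$ is a tensor product of standard representations of general linear groups, then
$L(s,\tau,V_j)$ is the corresponding Rankin--Selberg factor for $\GL_a\times\GL_b$ (\cite{Sh84}, \cite{Sh85}). Hence it
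is the Artin factor given by the local Langlands correspondence. For $b=1$ it is a standard $L$-factor of $\GL_a$.

\smallskip\noindent
(L4) If $\eta^2$ is ramified at some finite place, then $L^S(s,\pi,\rho)$ has no zeros in $\Re(s)\ge1$. We recall the
reason. The non-trivial element of the relative Weyl group inverts $\zeta$, so it fixes no unramified twist of the inducing
representation. Thus the cuspidal Eisenstein series on the ambient group is holomorphic for $\Re(s)\ge0$ (\cite[IV.3]{MW},
\cite[\S2]{K99}). Its Whittaker coefficient is a product of local Jacquet integrals, which can be made non-zero at any
point, divided by $L^S(1+s,\pi,\rho)L^S(1+2s,\eta)$ (\cite{Sh88}). The last factor is entire, and is absent for $\GE_6$.

\subsection{The subgroup $H$}

\subsubsection{Restricted roots}
Number the simple roots as in Bourbaki, in such a way that $\mu$ is dual to the root $\alpha_\mu$ below. Let $L_0$ be the
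standard Levi subgroup with the indicated simple roots, and define $n$ by the table
\[
\begin{array}{c|cccc}
G_0&\GL_6&\GSO_{12}&\GE_7&\GE_6\\ \hline
\alpha_\mu&\alpha_3&\alpha_6&\alpha_7&\alpha_6\\
L_0&\emptyset&\alpha_1,\alpha_3,\alpha_5&\alpha_2,\dots,\alpha_5&\alpha_2,\dots,\alpha_5\\
n&0&1&3&3
\end{array}
\]
We call the first three columns \emph{Case C} and the last one \emph{Case A}. Let $(X_+,2h,X_-)$ be a principal
$\mathfrak{sl}_2$-triple of $L_0$, where $h$ is half the sum of its positive coroots. Let $\fh$ be the centralizer of the
triple in $[\fg,\fg]$ if $n>0$, and the fixed algebra of a pinned involution of $\mathfrak{sl}_6$ if $n=0$. Then $\fh$ is
split, of type $C_3$ in Case C and $A_2$ in Case A, with Cartan subalgebra $\fa=\fh\cap\mathrm{Lie}(T)$. The non-zero weights
of $\fa$ on $\fg$ are the roots of $\fh$. If $\gamma$ is a long root of $C_3$, then $\fg_\gamma=\fh_\gamma$. For all other
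roots,
\begin{equation}\label{E:dec}
\fg_\gamma=\fh_\gamma\oplus\bigoplus_{k=-n}^n\fg_\gamma(k),
\end{equation}
where the second summand is orthogonal to $\fh$ and irreducible under the triple, and $\fg_\gamma(k)$ is its line of
$h$-weight $k$. (For $n=1$ and $n=3$, the space $\fg_\gamma$ is the module $2\otimes2$ of $A_1\times A_1$ and an
$8$-dimensional module of $D_4$. These restrict to the triple as $1+3$ and $1+7$.)

We use the usual coordinates $e_1,e_2,e_3$ on $\fa$, chosen so that the simple roots of $\fh$ defined by $B$ are
\[
\gamma_1=e_2+e_3,\quad\gamma_2=e_1-e_2,\quad\gamma_3=-2e_3\quad\text{(Case C)};\qquad
\gamma_2=e_1-e_2,\quad\gamma_3=e_2-e_3\quad\text{(Case A)}.
\]
In both cases $\gamma_3$ is the restriction of $\alpha_\mu$. Put $i_0=1$ in Case C and $i_0=2$ in Case A.

\subsubsection{Subgroups of $H$}
Let $H'$ be the simply connected group with Lie algebra $\fh$, and put $H=H'\rtimes\mu(\mathbb G_m)$. We omit the natural
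map $H\to G$ from the notation. In Case A identify $H$ with $M_1=\GL_3$. In Case C identify $H$ with $\mathrm{GSp}_6$, and
embed $M_1=\GL_3$ by $g\mapsto\diag(g,\det(g)\,{}^tg^{-1})$. We do this so that
\[
\mu(t)=\diag(1,1,t^{-1})\in M_1,\qquad \dd|_{M_1}={\det}^{-1},\qquad\zeta(t)=t^{-1}\cdot1_H .
\]
Let $M_2\cong\GL_2$ and $M_3\cong\GL_1$ be the lower right corners of $M_1$, and let $M_4=1$. Write
$P_i=M_{i+1}N_{i+1}$ for the stabilizer in $M_i$ of the first basis vector of its standard representation, with $N_{i+1}$
the unipotent radical. In Case C let $N_1$ be the upper Siegel unipotent radical. Then
$P=\zeta(\mathbb G_m)\times M_{i_0}N_{i_0}$ is the Siegel or the mirabolic parabolic subgroup of $H$, and
$\delta_P=|\dd|^{3-i_0}$ on $M_{i_0}$.

Let $T_1$ be the diagonal torus of $M_{i_0}$. The roots $\gamma_i$, $i_0\le i\le3$, form a basis of its character group, so
we can write characters of $T_1$ in the coordinates $e_k$. For instance, $\dd=(2,2,2)$ in Case C and $\dd=(2,-1,-1)$ in
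Case A.

\subsection{Fourier coefficients}
If $U\subset G$ is unipotent and $\ell\in\fg^*$ vanishes on the derived algebra of $\mathrm{Lie}(U)$, put
\[
\varphi^{U,\ell}(g)=\int_{[U]}\varphi(ug)\psi(-\ell(\log u))\,du .
\]
Define $y_i\in\fa$ and sets of roots $\Gamma_i$ by
\[
\begin{array}{lll}
y_1=(\tfrac12,\tfrac12,\tfrac12),&y_2=(1,0,0),&y_3=(\tfrac12,\tfrac12,-\tfrac12),\\[2pt]
\Gamma_1=\{e_1+e_2,\,e_1+e_3,\,e_2+e_3\},&\Gamma_2=\{e_1-e_2,\,e_1-e_3\},&\Gamma_3=\{e_2-e_3\}.
\end{array}
\]
The unfolding will have one \emph{stage} for each $i$ with $i_0\le i\le3$. Stage $3$ of Case C behaves differently from the
others, and we call it the \emph{long stage}. Put
\[
h_{i,j}=h+(n+1)\sum_{i_0\le k<i}y_k+jy_i ,
\]
and let $U_{i,j}$ be the unipotent group whose Lie algebra is the sum of the positive eigenspaces of $h_{i,j}$. Set
$U_{i-1}=U_{i,0}$ for $i_0\le i\le 3$, and $U_3=N$. Then $U_i=U_{i,n+1}$, except that $U_3=U_{3,n+2}$ in the long stage.

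Let $\fe_i=\bigoplus_{\gamma\in\Gamma_i}\fg_\gamma(-n)$, except that $\fe_3=\fg_{\gamma_3}$ in the long stage. Let $\xi_i$
be a non-zero linear form on the line of weight $\gamma_i$ in $\fe_i$, extended by zero to the other summands of $\fg$. A
look at the weights shows that $\fe_i^*$ is the standard representation of $M_i$, with first basis vector $\xi_i$. Let
$\ell_{i_0-1}$ be the Killing pairing with $X_-$, and put
\[
\ell_i=\ell_{i-1}+\xi_i,\qquad\cF_i\varphi=\varphi^{U_i,\ell_i}.
\]
The form $\ell_{i_0-1}$ is fixed by $H$. The form $\ell_{i-1}$ is fixed by $M_iN_i$ and by $y_i$, and it is supported on
the $1$-eigenspace of $h_{i,j}$ for every $j$. Finally, $\ell_3$ is non-zero on every simple root space of $G$. So
$W_\varphi=\cF_3\varphi$ is a Whittaker function, and we write $\cW(\pi_v)$ for the corresponding local Whittaker model.

We use the rapid decay of a cusp form $\varphi$ (\cite[I.2]{MW}) in the following form. Let $TN'$ be any Borel subgroup
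containing $T$, and let $\lambda$ be a real combination of roots that is dominant for it. Then
\begin{equation}\label{E:decay}
|\varphi(utk)|\ll|t|^{-\lambda}\qquad(u\in N'(\A),\ t\in T(\A),\ k\text{ in a compact set}).
\end{equation}
Indeed, by reduction theory $|t|^\lambda$ is bounded by a power of the height of $utk$ in $[G]$ modulo the center.

\subsection{The integrals}
Fix a finite set $S$ of places containing the archimedean ones. We take it so large that, for $v\notin S$, both $\pi_v$ and
$\psi_v$ are unramified, and the decompositions, linear forms and pairings used in this paper are defined and
non-degenerate over the valuation ring $\fo_v$. Let $\cV$ be the space of forms in $\pi$ fixed by $G(\fo^S)$, where
$\fo^S=\prod_{v\notin S}\fo_v$. Let $K_S$ be a standard maximal compact subgroup of $H(F_S)$.

\subsubsection{Rankin--Selberg integrals}
By a \emph{standard section} we mean a family of smooth, right $H(\fo^S)$-invariant functions $f_s$ on $H(\A)$ whose
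restriction $f$ to $K_S$ is independent of $s$, and which satisfy
\[
f_s(\zeta(t)umg)=\eta(t)^{-1}|\dd(m)|^{s-\frac12}\delta_P(m)^{\frac12}f_s(g)\qquad(u\in N_{i_0}(\A),\ m\in M_{i_0}(\A)).
\]
Let $E(g,f_s)$ be the associated Eisenstein series. In Case C its restriction to $\mathrm{Sp}_6$ is the Siegel Eisenstein
series induced from $\eta|\cdot|^{2s-1}$. Its poles are known.

\smallskip\noindent
(E) In $\Re(s)\ge\frac12$ the poles of $E(g,f_s)$ are at most simple. In Case A the only possible pole is $s=1$, and it
requires $\eta=1$ (\cite[\S4]{JS81}). In Case C the possible poles are $s=1$, which requires $\eta^2=1$, and $s=\frac32$,
which requires $\eta=1$ (\cite[Proposition 1.6]{Ik}). The residue at $s=\frac32$ is invariant under $H'(\A)$.

\smallskip\noindent
These statements, together with moderate growth locally uniformly in $s$, pass from $K$-finite to smooth sections by
\cite{La} (see also \cite{BK}). For $\varphi\in\cV$, the function $\cF_{i_0-1}\varphi$ decays rapidly on $[H]$ modulo the
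center. To see this, apply \eqref{E:decay} with $\lambda$ dual to a large multiple of $h+\epsilon y$, where $y\in\fa$ is
regular dominant and $\epsilon>0$ is small, and note that $h$ is orthogonal to $\fa$. Hence
\[
I(s,\varphi,f)=\int_{\zeta(\A^\times)H(F)\backslash H(\A)}\cF_{i_0-1}\varphi(g)\,E(g,f_s)\,dg
\]
is meromorphic, and its poles in $\Re(s)\ge\frac12$ are as in (E). Put $b^S(s)=L^S(2s+1,\eta)L^S(4s,\eta^2)$ in Case C and
$b^S(s)=L^S(3s,\eta)$ in Case A. These Euler products converge absolutely for $\Re(s)\ge\frac12$.

\subsubsection{Hecke integrals}
For $W\in\cW(\pi_v)$ and $\Re(s)\gg0$, put
\[
Z(s,W)=\int_{F_v^\times}W(\mu(t))\,\delta_B^{-\frac12}(\mu(t))\,|t|^s\,d^\times t .
\]

\section{Rankin--Selberg versus Hecke}\label{S:comp}
This section is devoted to the following comparison, which holds for all four groups.

\begin{prop}\label{P:key}
Let $W_v\in\cW(\pi_v)$ for $v\in S$. There are finitely many $\varphi_k\in\cV$ and standard sections $f_k$ such that, for
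$\Re(s)\gg0$,
\[
\frac{L^S(s,\pi,\rho)}{b^S(s)}\prod_{v\in S}Z(s,W_v)=\sum_kI(s,\varphi_k,f_k).
\]
\end{prop}

\subsection{One stage of the unfolding}
Fix a stage $i$ and write $\ell=\ell_{i-1}$.

\subsubsection{Exchanging roots}
Put $n_i=n+1$ in the long stage and $n_i=n$ otherwise. Let $Y_j=N_iU_{i,j}$ for $0\le j\le n_i$. For $0\le j<n$, put
\[
\fx_j=\bigoplus_{\gamma\in\Gamma_i}\fg_{-\gamma}(j+1),\qquad\fy_j=\bigoplus_{\gamma\in\Gamma_i}\fg_\gamma(-j).
\]
In the long stage also put $\fx_n=\fg_{-\gamma_3}$ and $\fy_n=\fg_{e_2-e_3}(-n)$. These spaces are abelian, because no sum
of two elements of $\Gamma_i$ is a root. They are stable under $M_iT_1$, and so are the groups $Y_j$.

\begin{lm}\label{L:exchange}
For $0\le j<n_i$, the pairing $\ell([x,y])$ on $\fx_j\times\fy_j$ is perfect, and
\[
\varphi^{Y_j,\ell}(g)=\int_{\fx_j(\A)}\varphi^{Y_{j+1},\ell}(e^xg)\,dx .
\]
Moreover, $Y_{n_i}$ is normal in $U_i$ with quotient $\fe_i$.
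\end{lm}

\begin{proof}
The eigenvalue of $h_{i,j}$ is $k\pm j$ on $\fg_{\pm\gamma}(k)$ for $\gamma\in\Gamma_i$, and $j$ on $\mathrm{Lie}(N_i)$. In
the long stage it is $\pm(j-n-1)$ on $\fg_{\pm\gamma_3}$. Every other eigenvalue is either $\ge1$ for all $j\ge0$, or
$\le0$ for all $j\ge0$. This gives the last assertion. It also shows that
\[
\mathrm{Lie}(U_{i,j+\frac12})=\mathfrak c\oplus\fx_j\oplus\fy_j,\qquad
\mathrm{Lie}(Y_j)=\mathfrak c\oplus\fx_j,\qquad\mathrm{Lie}(Y_{j+1})=\mathfrak c\oplus\fy_j .
\]
Here $\mathfrak c$ is the sum of $\mathrm{Lie}(N_i)$ and of the eigenspaces of $h_{i,j+\frac12}$ with eigenvalue $\ge1$,
while $\fx_j$ and $\fy_j$ have eigenvalue $\frac12$. Thus $\mathfrak c$ contains the derived algebra of
$\mathrm{Lie}(U_{i,j+\frac12})$. Since $\ell$ is supported on the $1$-eigenspace and is fixed by $N_i$, the space
$\mathfrak c$ lies in the radical of $\ell([\cdot,\cdot])$.

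For $j<n$, the forms $\xi_k$ with $k<i$ vanish on $[\fx_j,\fy_j]$ for reasons of weight. So the pairing is given by
$\ell_{i_0-1}$, and it is perfect because $\mathrm{ad}(X_-)$ maps $\fg_\gamma(-j)$ onto $\fg_\gamma(-j-1)$. For $j=n$ it is
given by $\xi_1$, and it is perfect because $\fg_{2e_3}\subset\fh$ maps $\fg_{e_2-e_3}(-n)$ onto $\fg_{e_2+e_3}(-n)$. We
have verified the hypotheses of the root exchange lemma \cite[Lemma 7.1]{GRS}, whose conclusion is the stated identity.
\end{proof}

\subsubsection{Removing the unipotent integrations}
Let $z_k(t)=t^{-1}\cdot1_{M_k}$. For $i_0-1\le l\le2$, let $C_l\subset T_1(\A)$ be the monoid generated by the elements
$z_k(\varpi_v)$ with $i_0\le k\le l$ and $v\notin S$, where $\varpi_v$ is a uniformizer. In particular $C_{i_0-1}=\{1\}$.
Note that $C_{i-1}$ centralizes $M_i$, and that $\gamma_k(z_l(t))=t^{\delta_{kl}}$ for $i_0\le k,l\le2$.

Let $\theta_i$ be the modulus character of $M_iT_1$ on $\bigoplus_j\fx_j$. On $T_1$ it equals
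$\prod_{\gamma\in\Gamma_i}|\gamma|^{-n}$, multiplied by $|\gamma_3|^{-1}$ in the long stage. For $c\in C_{i-1}$, let $R_c$
be the trivial group, except in the long stage, where
\[
R_c=\exp\bigl(\gamma_1(c)^{-1}\fg_{-\gamma_3}(\fo^S)\bigr)
\]
with the measure for which $R_1$ has volume one.

\begin{lm}\label{L:remove}
For every $\varphi\in\cV$ there is $\varphi'\in\cV$ such that, for all $m\in M_i(\A)$ and $c\in C_{i-1}$,
\[
\int_{[N_i]}\cF_{i-1}\varphi'(umc)\,du=\theta_i(mc)\int_{R_c}\ \sum_{p\in P_i(F)\backslash M_i(F)}\cF_i\varphi(pmcr)\,dr .
\]
\end{lm}

\begin{proof}
Write $g=mc$ and let $0\le j<n_i$. By Lemma~\ref{L:exchange}, every $\varphi'\in\cV$ satisfies
\begin{equation}\label{E:exch}
\varphi'^{\,Y_j,\ell}(g)=\bigl|\det\Ad(g)|_{\fx_j}\bigr|\int_{\fx_j(\A)}\varphi'^{\,Y_{j+1},\ell}(ge^x)\,dx .
\end{equation}
Translating $\varphi'$ by $e^y$, with $y\in\fy_j(\A)$, multiplies the integrand by
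\[
\psi(\ell(\Ad(g)[x,y]))=\psi(a\,\ell([x,y])),
\]
where $a=1$ if $j<n$ and $a=\gamma_1(c)$ if $j=n$. Taking $y\in\fy_j(\fo^S)$, we see that the integration outside $S$ is
confined to $a^{-1}\fx_j(\fo^S)$. So it disappears if $j<n$, and it is the integration over $R_c$ if $j=n$.

To treat the places in $S$, use the Dixmier--Malliavin theorem (\cite{DM}) to write the given form as a finite sum
\[
\varphi=\sum_k\int\phi_k(x)\pi(e^x)\varphi_k\,dx,\qquad\phi_k\in C_c^\infty(\fx_j(F_S)),\quad\varphi_k\in\cV .
\]
Let $\check\phi_k$ be the Schwartz function on $\fy_j(F_S)$ with $\int\check\phi_k(y)\psi(\ell([x,y]))\,dy=\phi_k(x)$, and
take $\varphi'=\sum_k\int\check\phi_k(y)\pi(e^y)\varphi_k\,dy$. The integrand of \eqref{E:exch} becomes
$\sum_k\phi_k(x_S)\varphi_k^{Y_{j+1},\ell}(ge^x)$, where $x=x_S+x^S$. Its integral over $x_S$ is
$\varphi^{Y_{j+1},\ell}(ge^{x^S})$.

Applying this construction for $j=n_i-1,\dots,0$ in turn, we obtain $\varphi'$ with
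\[
\varphi'^{\,Y_0,\ell}(g)=\theta_i(g)\int_{R_c}\varphi^{Y_{n_i},\ell}(gr)\,dr .
\]
The left side is the left side of the lemma. On the right, expand
$\varphi^{Y_{n_i},\ell}=\sum_{\xi\in\fe_i^*(F)}\varphi^{U_i,\ell+\xi}$. The term $\xi=0$ vanishes by cuspidality, since
$U_i$ contains the unipotent radical of the parabolic subgroup defined by $y_i$, and $\ell$ vanishes on it. The non-zero
$\xi$ form one orbit under $M_i(F)$, and the stabilizer of $\xi_i$ is $P_i(F)$.
\end{proof}

\subsubsection{Convergence}
\begin{lm}\label{L:conv}
Let $\varphi\in\cV$, and let $\Delta$ be a product of real powers of absolute values of rational characters of $M_iT_1$.
Then, for $\sigma\gg0$,
\[
\sum_{c\in C_{i-1}}\int_{P_i(F)\backslash M_i(\A)}\int_{R_c}|\cF_i\varphi(mcr)|\,\Delta(mc)\,|\dd(mc)|^\sigma\,dr\,dm<\infty .
\]
\end{lm}

\begin{proof}
It suffices to integrate $\sum_\xi|\varphi^{U_i,\ell+\xi}(mcr)|$ with $m$ in a Siegel set of $M_i$. Since $h$ is orthogonal
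to $\fa$, the character dual to $h_{i,n+1}$ restricts on $T_1$ to a positive multiple of $\lambda_i$, where
\[
\lambda_1=(1,1,1),\ \lambda_2=(3,1,1),\ \lambda_3=(2,1,0)\ \ \text{(Case C)};\qquad
\lambda_2=(2,-1,-1),\ \lambda_3=(1,0,-1)\ \ \text{(Case A)}.
\]
We have $\frac32\dd=3\lambda_1=\lambda_2+2\gamma_1=\lambda_3+3\gamma_1+\gamma_2$ in Case C, and
$\dd=\lambda_2=\lambda_3+\gamma_2$ in Case A. Put $w=|mc|^{\lambda_i}$ and
$\|c\|=\prod_{i_0\le k<i}|\gamma_k(c)|^{-1}\ge1$. It follows that
\[
|\dd(mc)|\le w^{b}\,\|c\|^{-b'}\qquad\text{for some }b,b'>0.
\]

Let $\mathrm{ht}(m)\gg1$ be the value of the modulus character of the upper triangular subgroup of $M_i$ on the Iwasawa
component of $m$. Apply \eqref{E:decay} with $\lambda$ dual to $A_1h_{i,n+1}+A_2\rho_i^\vee$, where $\rho_i^\vee$ is half
the sum of the positive coroots of $M_i$ and $A_1/A_2$ is large. This gives
\[
|\varphi(umcr)|\ll w^{-A}\,\mathrm{ht}(m)^{-A'}\qquad(u\in U_i(\A))
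\]
for any $A'\ge0$ and all $A$ that are large in terms of $A'$. The same holds for the derivatives of $\varphi$. In the long
stage, note that $u$ and $r$ are unipotent elements of the parabolic subgroup defined by $h_{3,n+1}$, and that $\lambda$ is
a character of this subgroup.

Now put $\Xi=\max(w,w^{-1})\,\mathrm{ht}(m)\,\|c\|$. The quantities $\Delta(mc)$ and $\mathrm{vol}(R_c)$, and the adelic
norms of $\Ad(mcr)^{\pm1}$, are bounded by a fixed power of $\Xi$. By smoothness and integration by parts,
$\sum_\xi|\varphi^{U_i,\ell+\xi}(mcr)|$ is at most a fixed power of these norms times the supremum on $U_i(\A)mcr$ of
finitely many derivatives of $\varphi$. So, after integrating over $r$, the integrand is
\[
\ll\Xi^{C}\,w^{b\sigma-A}\,\mathrm{ht}(m)^{-A'}\,\|c\|^{-b'\sigma}
\]
with $C$ independent of $\sigma$, $A$ and $A'$. Take $A'=C$. For large $\sigma$ we may take $A=b\sigma+C+1$ where $w\ge1$,
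and $A=b\sigma-C-1$ where $w<1$. The integral over the Siegel set then converges, and so does
$\sum_c\|c\|^{C-b'\sigma}$.
\end{proof}

\subsection{The unramified computation}
Let $v\notin S$, and let $W^0\in\cW(\pi_v)$ be the spherical function with $W^0(1)=1$. Put $R=\exp\fg_{-\gamma_3}$ in Case C
and $R=1$ in Case A.

\begin{lm}\label{L:unr}
For $\Re(s)\gg0$,
\[
\int_{T_1(F_v)}\int_{R(F_v)}W^0(tr)\,\delta_B^{-\frac12}(t)\,|\dd(t)|^s\,dr\,dt=\frac{L(s,\pi_v,\rho)}{b_v(s)} .
\]
The integrand vanishes unless $\gamma_k(t)\in\fo_v$ for $i_0\le k\le2$ and, in Case C,
$\gamma_1(t)\log r\in\fg_{-\gamma_3}(\fo_v)$.
\end{lm}

\begin{proof}
Let $\mu_k$ be the basis of cocharacters of $T_1$ dual to the $\gamma_k$, so that $\mu_3=\mu$. By Brion's tables
(\cite{Br}; see also \cite{LM}), the highest weight vectors in $\mathrm{Sym}(V)$ form a polynomial algebra. Its generators
have the weights
\[
\mu,\ \mu_2,\ \mu+\zeta,\ \mu_1,\ 2\zeta\quad\text{in degrees }1,2,3,4,4\quad\text{(Case C)};\qquad
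\mu,\ \mu_2,\ \zeta\quad\text{in degrees }1,2,3\quad\text{(Case A)}.
\]
The degree is the pairing with $\dd$. By \cite{CS}, $(\delta_B^{-1/2}W^0)(\lambda(\varpi_v))$ is the trace of the Satake
parameter on the module of highest weight $\lambda$ if $\lambda$ is dominant, and is zero otherwise. This proves the lemma
in Case A.

In Case C let $x\in F_v$ be the coordinate of $r$. If $|x|\le1$, then $W^0(tr)=W^0(t)$. If $|x|>1$, the Iwasawa
decomposition in $\SL_2$ gives
\[
W^0(tr)=\psi_v(\gamma_3(t)/x)\,W^0(t\gamma_3^\vee(1/x)),\qquad\gamma_3^\vee=2\mu-\mu_1+\zeta .
\]
This implies the support condition. For $|x|>1$, take $t\cdot(2\mu-\mu_1)(1/x)$ as the new variable in $T_1(F_v)$. The
integral becomes
\[
\int_{T_1(F_v)}(\delta_B^{-\frac12}W^0)(t)\,|\dd(t)|^s
\Bigl(1+\int_{|x|>1}\eta_v(x)^{-1}|x|^{-2s-1}\psi_v(\gamma_3(t)x)\,dx\Bigr)dt .
\]
Put $y=\eta_v(\varpi_v)q_v^{-2s}$. If $\gamma_3(t)$ has valuation $k\ge0$, the bracket equals
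$(1-y/q_v)(1+y+\dots+y^k)$. The sum $1+y+\dots+y^k$ accounts for the monomials of degree $k$ in the two generators of
weights $\mu$ and $\mu+\zeta$. Only the generator of weight $2\zeta$ is missing, so the integral equals
$(1-y/q_v)(1-y^2)L(s,\pi_v,\rho)$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:key}}
Define characters $\Delta_i$ of $M_{i+1}T_1$ by
\[
\Delta_{i_0-1}=|\dd|^{-\frac12}\delta_P^{-\frac12},\qquad\Delta_i=\Delta_{i-1}\,\theta_i\,\delta_{N_{i+1}}^{-1},
\]
where $\delta_{N_{i+1}}$ is the modulus character on $N_{i+1}$. We claim that $\Delta_3=\delta_B^{-1/2}$ on $T_1$. Let
$\gamma_0$ be the sum of the roots in the sets $\Gamma_i$, $i\ge i_0$. In Case C, $\gamma_0=(4,2,0)$, and
$\delta_B^{1/2}$ has exponent $(n+1)\gamma_0+(1,1,-1)$ by \eqref{E:dec}. The exponent of $\Delta_3^{-1}$ is
\[
n\gamma_0+(3,3,3)+(2,-1,-1)+(0,1,-1)+(0,0,-2),
\]
which is the same. In Case A, $\gamma_0=(2,0,-2)$, and both exponents equal $n\gamma_0+(2,-1,-1)+(0,1,-1)$.

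For $i_0-1\le i\le2$, put
\[
D_i(s,\varphi)=\sum_{c\in C_i}\int_{[M_{i+1}]}\int_{[N_{i+1}]}\cF_i\varphi(umc)\,du\ \Delta_i(mc)\,|\dd(mc)|^s\,dm .
\]
For $i_0\le i\le3$, put
\[
D_i'(s,\varphi)=\sum_{c\in C_{i-1}}\int_{P_i(F)\backslash M_i(\A)}\int_{R_c}\cF_i\varphi(mcr)\,dr\
(\Delta_{i-1}\theta_i)(mc)\,|\dd(mc)|^s\,dm .
\]
By Lemma~\ref{L:conv}, $D_i'$ converges absolutely for $\Re(s)\gg0$. This justifies all the rearrangements below.

\smallskip\noindent\emph{Step 1.}
Let $\varphi\in\cV$ have Whittaker function $\prod_{v\in S}W_v\prod_{v\notin S}W_v^0$. Since $P_3=1$ and
$M_3=\mu(\mathbb G_m)$, the integral $D_3'(s,\varphi)$ is an Euler product. By Lemma~\ref{L:unr}, it equals the left side
of the proposition.

\smallskip\noindent\emph{Step 2.}
By Lemma~\ref{L:remove}, for every $\varphi\in\cV$ there is $\varphi'\in\cV$ with $D_i'(s,\varphi)=D_{i-1}(s,\varphi')$.

\smallskip\noindent\emph{Step 3.}
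Let $i_0\le i\le2$. We show that for every $\varphi\in\cV$ there is $\varphi'\in\cV$ with
$D_i(s,\varphi)=D_i'(s,\varphi')$. For $v\notin S$ we have
\[
M_i(F_v)=\bigsqcup_{a\in\mathbb Z}P_i(F_v)z_i(\varpi_v^a)M_i(\fo_v).
\]
Only the terms with $a\ge0$ contribute to $D'_i$, by invariance under $\exp\fe_i(\fo_v)$. Let $M_i^1\cong\SL_{4-i}$ be the
derived group of $M_i$. The map $g\mapsto\xi_i\circ\Ad(g)$ identifies both $P_i(F_S)\backslash M_i(F_S)$ and
$(P_i\cap M_i^1)(F_S)\backslash M_i^1(F_S)$ with the open subset
$\mathcal O=\prod_{v\in S}(\fe_i^*(F_v)\smallsetminus\{0\})$ of $\fe_i^*(F_S)$. Therefore, for any $\varphi'\in\cV$,
\begin{equation}\label{E:orbit}
D_i'(s,\varphi')=\int_{\mathcal O}D_i(s,\pi(g)\varphi')\,dg,\qquad g\in M_i^1(F_S).
\end{equation}
Translating $\varphi'$ by $e^y$, with $y\in\fe_i(F_S)$, multiplies the integrand by $\psi(\xi_i(\Ad(g)y))$.

By \cite{DM}, write $\varphi=\sum_k\pi(\phi_k)\varphi_k$ with $\phi_k\in C_c^\infty(M_i^1(F_S))$. Integrating $\phi_k$
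over $(P_i\cap M_i^1)(F_S)$ gives a function in $C_c^\infty(\mathcal O)$. It is the Fourier transform of a Schwartz
function $\check\phi_k$ on $\fe_i(F_S)$. For $\varphi'=\sum_k\int\check\phi_k(y)\pi(e^y)\varphi_k\,dy$, formula
\eqref{E:orbit} gives
\[
D_i'(s,\varphi')=\sum_k\int_{M_i^1(F_S)}\phi_k(g)D_i(s,\pi(g)\varphi_k)\,dg=D_i(s,\varphi).
\]

\smallskip\noindent\emph{Step 4.}
Starting from Step 1 and alternating Steps 2 and 3, we find $\varphi\in\cV$ such that the left side of the proposition is
$D_{i_0-1}(s,\varphi)$. On the other hand, unfolding the Eisenstein series gives
\[
I(s,\varphi',f)=\int_{K_S}f(k)\,D_{i_0-1}(s,\pi(k)\varphi')\,dk .
\]
The function $k\mapsto D_{i_0-1}(s,\pi(k)\varphi')$ transforms under $P(F_S)\cap K_S$ by a character that is independent
of $s$. So we may insert any $f\in C^\infty(K_S)$ on the right, as its average against this character is the restriction
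of a standard section. Writing $\varphi=\sum_k\pi(f_k)\varphi_k$ with $f_k\in C^\infty(K_S)$, again by \cite{DM},
completes the proof.\qed

\subsection{Two consequences}
Let $W_v\in\cW(\pi_v)$ for $v\in S$. The first consequence follows at once from Proposition~\ref{P:key} and (E).

\begin{cor}\label{C:poles}
The function $L^S(s,\pi,\rho)\prod_{v\in S}Z(s,W_v)$ extends meromorphically to $\C$. Its poles in $\Re(s)\ge\frac12$ are
at most simple and are among those allowed by {\rm(E)}.
\end{cor}

The second one disposes of the point $s=\frac32$. It uses a vector of the type introduced by Howe and Rodier (\cite{Ro}).

\begin{cor}\label{C:32}
In Case C, let $v_0\notin S$ have sufficiently large residue characteristic. Then
$L^{S\cup\{v_0\}}(s,\pi,\rho)\prod_{v\in S}Z(s,W_v)$ is holomorphic at $s=\frac32$.
\end{cor}

\begin{proof}
Drop the index $v_0$ from $\fo$ and $\varpi$. Let $\fg=\bigoplus\fg^{(k)}$ be the grading by height, which is defined by
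$h_{3,n+2}$. Put $\fj=\bigoplus_k\varpi^{1-2k}\fg^{(k)}(\fo)$. Then $J=\exp\fj$ is a conjugate of the first congruence
subgroup, and $\psi_J(e^X)=\psi_{v_0}(\ell_3(X))$ is a character of $J$. Let
\[
W^\sharp=\int_{J\cap N}\psi_J(u)^{-1}\pi_{v_0}(u)W^0\,du .
\]
We have $J=(J\cap N)(J\cap\bar B)$, where $\bar B$ is the opposite Borel subgroup, and $J\cap\bar B$ fixes $W^0$. So $J$
acts on $W^\sharp$ by $\psi_J$. Also $W^\sharp(1)\ne0$. It follows that $W^\sharp(\mu(t))$ is a non-zero multiple of the
characteristic function of $1+\varpi\fo$. Hence $Z(s,W^\sharp)$ is a non-zero constant.

Now run the proof of Proposition~\ref{P:key} for $S\cup\{v_0\}$, with $W_{v_0}=W^\sharp$. We claim that the component at
$v_0$ never has to be changed.

In \eqref{E:exch}, the lattices $\fx_j\cap\fj$ and $\fy_j\cap\fj$ are dual, since the pairing matches the heights $k$ and
$1-k$. Both fix $W^\sharp$, since $\ell_3$ vanishes on $\fx_j$ and $\fy_j$. So the integration at $v_0$ only produces the
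volume of $\fx_j\cap\fj$.

In \eqref{E:orbit}, the integrand vanishes unless $\xi_i\circ\Ad(g_{v_0})-\xi_i$ is integral on $\fe_i\cap\fj$. If the
lines of $\fe_i$ have heights $1,1+k_2,\dots$, this means that the coordinates of $\xi_i\circ\Ad(g_{v_0})$ lie in
$1+\varpi\fo,\ \varpi^{1+2k_2}\fo,\dots$. This set is the orbit of $\xi_i$ under $M_i^1\cap J$, a group that fixes
$W^\sharp$. So again the integration at $v_0$ only produces a volume. In Step 4, we use at $v_0$ the characteristic
function of a small open subgroup. This proves the claim.

Thus all the forms $\varphi_k$ in Proposition~\ref{P:key} have component $W^\sharp$ at $v_0$. The subgroup
$\exp(\varpi^{-1}\fg_{\gamma_3}(\fo))$ of $H'(F_{v_0})$ acts on them by a non-trivial character. But by (E), the functional
$\varphi\mapsto\mathrm{Res}_{s=3/2}I(s,\varphi,f_k)$ is invariant under $H'(F_{v_0})$. Hence it vanishes on $\varphi_k$.
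\end{proof}

\section{Proof of the main results}\label{S:proof}

\subsection{Simplices of weights}
Call two weights of $V$ \emph{adjacent} if their difference is a coroot of $G$. Let $(\ ,\ )$ be the Weyl invariant form
on cocharacters that kills the central ones and gives coroots norm $2$. Then $(\kappa,\kappa')\le(\mu,\mu)-1$ for distinct
weights $\kappa,\kappa'$, with equality exactly when they are adjacent. In Case C the possible inner products are
$\pm\frac32,\pm\frac12$, and in Case A they are $\frac43,\frac13,-\frac23$. For distinct non-adjacent weights one has the
familiar relations
\begin{equation}\label{E:nonadj}
\kappa+\kappa'-\zeta\ \text{ is zero or a coroot (Case C)};\qquad\zeta-\kappa-\kappa'\ \text{ is a weight (Case A)}.
\end{equation}

Fix a place $v$, and write $\pi_v\cong\Ind_L^G\tau$ with $L\supset T$ and $\tau$ irreducible, generic and essentially
tempered. Here $L$ may be smaller than in (L2). A \emph{simplex} is a set $\Sigma$ of pairwise adjacent weights, possibly
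empty, that is stable under the Weyl group of $L$. On each irreducible $\hat L$-submodule $V_j$ with weights in $\Sigma$,
the group $\hat L$ acts through the standard representation of a general linear group. So $L(s,\tau,V_j)$ is a standard
$L$-factor by (L3). Let $L_\Sigma(s,\pi_v)$ be the product of these factors.

\begin{lm}\label{L:simplex}
Let $\Sigma$ be a simplex and $s_0\in\C$. There is $W\in\cW(\pi_v)$ such that $Z(s,W)/L_\Sigma(s,\pi_v)$ is entire and
does not vanish at $s_0$.
\end{lm}

\begin{proof}
Integrating translates of $W$ over the root group of $\alpha_\mu$ against a Schwartz function, we can multiply
$W(\mu(t))$ by any function in $C_c^\infty(F_v^\times)$. This settles the case $\Sigma=\emptyset$.

Let $\Sigma=\{\kappa_1,\dots,\kappa_k\}$ and $\lambda=\sum\kappa_i$. Then $(\lambda,\kappa)=k(\mu,\mu)-k+1$ for
$\kappa\in\Sigma$, while $(\lambda,\kappa)\le k(\mu,\mu)-k$ for all other weights. So $\Sigma$ is the set on which
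$\lambda$ is maximal. After conjugating $(L,\tau,\Sigma)$ by the Weyl group, we may assume that $\lambda$ is dominant and
that $\mu=\kappa_1>\dots>\kappa_k$. Let $Q=MU$ be the standard parabolic subgroup defined by $\lambda$. Then $L\subset M$.

The reflections of $M$ preserve $\Sigma$. So each coroot of $M$ is either of the form $\kappa_i-\kappa_j$ or orthogonal to
$\Sigma$. Hence there is a homomorphism
\[
\iota:\GL_k\longrightarrow M,\qquad\iota(\diag(t_1,\dots,t_k))=\kappa_1(t_1)\cdots\kappa_k(t_k),
\]
with normal image. If $M'$ is the centralizer of the image in $M$, then $M(F_v)=\iota(\GL_k(F_v))M'(F_v)$, because
$\GL_k(F_v)\to\mathrm{PGL}_k(F_v)$ is onto.

Put $\sigma=\Ind_L^M\tau$. The composition factors of an induced representation do not depend on the choice of the
parabolic subgroup. As $\pi_v$ is irreducible and generic, so is $\sigma$, and $\pi_v\cong\Ind_{\bar Q}^G\sigma$ for the
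opposite parabolic subgroup $\bar Q$. The pull-back of $\sigma$ to $\GL_k\times M'$ has the form
$\sigma_0\boxtimes\sigma'$. Here $\sigma_0$ is irreducible and generic, and it is induced from the representations of
general linear groups attached to $\tau$ and the $V_j$. Thus $L(s,\sigma_0)=L_\Sigma(s,\pi_v)$.

Take the vector of $\Ind_{\bar Q}^G\sigma$ that is supported on $\bar QU$ and equals $\phi(u)w$ at $u\in U(F_v)$, where
$\phi\in C_c^\infty(U(F_v))$ and $w\in\sigma$. On such vectors the Whittaker functional is given by the convergent Jacquet
integral (\cite{CS}, \cite[Chapter 15]{Wa}). Writing $\psi_N$ for the Whittaker character and $W_w$ for the Whittaker
function of $w$, we get
\[
W(m)=\delta_Q^{\frac12}(m)\,W_w(m)\int_{U(F_v)}\phi(u)\,\psi_N^{-1}(mum^{-1})\,du\qquad(m\in M(F_v)).
\]

If $k\ge2$, then $\alpha_\mu$ is a root of $M$. So for $m=\mu(t)$ the last integral does not depend on $t$, and we can
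make it $1$. Since $W'=W_w\circ\iota$ can be any Whittaker function of $\sigma_0$, we obtain all the Hecke integrals
\[
Z(s,W)=\int_{F_v^\times}W'(\diag(t,1,\dots,1))\,|t|^{s-\frac{k-1}2}\,d^\times t .
\]
Their quotients by $L(s,\sigma_0)$ are entire and have no common zero (\cite{JPSS}, \cite{Ja}).

If $k=1$, then $Z(s,W)$ is the Tate integral of $\sigma_0$ against the Fourier transform of an arbitrary function in
$C_c^\infty(F_v)$. These transforms are dense in the Schwartz space, so the assertion follows from Tate's theory.
\end{proof}

\begin{lm}\label{L:edge}
Let $\Sigma$ be a simplex and $\chi'$ a unitary character of $F_v^\times$. Then $L_\Sigma(s,\pi_v\otimes\chi')$ is
holomorphic for $\Re(s)\ge1$.
\end{lm}

\begin{proof}
Choose a finite place $v'\ne v$. The product of the maximal compact subgroups of $F_v^\times$ and $F_{v'}^\times$ embeds
in $F^\times\backslash\A^\times$. So there is a unitary Hecke character that equals $\chi'|\cdot|^{it}$ at $v$, for some
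real $t$, and has arbitrarily large order on $\fo_{v'}^\times$. After twisting $\pi$ by it, we may assume that $\chi'=1$
and that $\eta^2$ is ramified.

Take $S\ni v$ and $s_0$ with $\Re(s_0)\ge1$. Apply Lemma~\ref{L:simplex} to $\Sigma$ at $v$, and to the empty simplex at
the other places of $S$. Corollary~\ref{C:poles} then shows that $L^S(s,\pi,\rho)L_\Sigma(s,\pi_v)$ is holomorphic at
$s_0$. The first factor does not vanish there, by (L4).
\end{proof}

\subsection{Local poles in the right half-plane}
\begin{prop}\label{P:local}
Under the assumptions of Theorem~\ref{T:main} or Theorem~\ref{T:E7}, for every place $v$ there is a simplex $\Sigma$ such
that $L(s,\pi_v,\rho)/L_\Sigma(s,\pi_v)$ is holomorphic and non-zero for $\Re(s)\ge\frac12$.
\end{prop}

Let $L$, $\tau$ and $x(\kappa)$ be as in (L2), and put $\Sigma_0=\{\kappa: x(\kappa)\ge\frac12\}$. This set is stable under
the Weyl group of $L$. By (L2), the proposition holds whenever the weights in $\Sigma_0$ are pairwise adjacent.

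\subsubsection{Case C}
Condition \eqref{E:bound} is an assumption for $\GE_7$. It holds for $\GL_6$, since the exponents of a generic unitary
representation of $\GL_6(F_v)$ lie in $(-\frac12,\frac12)$. For $\GSO_{12}$, restrict the forms in $\pi$ to
$\mathrm{SO}_{12}(\A)$ and choose a generic cuspidal constituent. Its local components have the same exponents as those of
$\pi$, and by \cite[\S10]{CKPSS} these lie in $(-\frac12,\frac12)$ at every place. So \eqref{E:bound} holds here too.

By \eqref{E:bound} and \eqref{E:nonadj}, distinct non-adjacent weights satisfy $x(\kappa)+x(\kappa')<1$. Hence $\Sigma_0$
is a simplex.

\subsubsection{Case A}
We may assume that $-\nu_v$ is dominant. Since it is conjugate to $\nu_v$, it is fixed by the diagram automorphism, and so
is the set of simple roots of $L$. Also, the set of values $x(\kappa)$ is symmetric about $0$.

Suppose first that $\alpha_1$ and $\alpha_6$ are not roots of $L$. Then $\{\mu\}$ is a simplex. Its $L$-factor is that of
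a character, so some unitary twist of it has a pole at $s=x(\mu)$. By Lemma~\ref{L:edge}, $x(\mu)<1$. Hence
$|x(\kappa)|<1$ for all $\kappa$, and $\Sigma_0$ is a simplex by \eqref{E:nonadj}.

Suppose now that $\alpha_1$ and $\alpha_6$ are roots of $L$. If $L=G$, then $\Sigma_0$ is empty. If $L$ has type $A_5$,
then $V=6+15+6$, and $x$ is positive only on one of the two standard modules. So $\Sigma_0$ is again a simplex.

In all remaining cases, the simple factors of $L$ have type $A_1$ or $A_2$. As $L$ has connected center, it is a quotient
of a product of general linear groups by a central split torus. Thus $\tau$ is irreducibly induced from an essentially
square-integrable representation. We replace $(L,\tau)$ by this smaller datum, and regard $V$ as a representation of the
Weil--Deligne group through the parameter of $\tau$.

Each irreducible $\hat L$-submodule $V_j$ is minuscule. At most two simple factors act on it non-trivially, since two
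weights of $V$ have squared distance at most $4$. Hence $V_j=A_j\otimes B_j$, where $A_j$ and $B_j$ are standard
representations of general linear groups. They are irreducible under the Weil--Deligne group. By (L2) and (L3), the
$L$-factors of $\pi_v$, of $\tilde\pi_v$ and of their twists are the Artin factors of $V$, of $V^*$ and of their twists.

For a representation $X$ of the Weil--Deligne group, let $a(X)\ge-\infty$ be the largest real part of a pole of
$L(s,X\otimes\chi')$ with $\chi'$ unitary. If $X$ and $X'$ are irreducible, then
\begin{equation}\label{E:add}
a(X'')\ge a(X)+a(X')\quad\text{for every irreducible constituent $X''$ of $X\otimes X'$}.
\end{equation}
Indeed, suppose that $a(X)$ is finite. Then $X$ is the twist by a character of absolute value $|\cdot|^{-x}$ of one of the
following: the trivial representation, for which we put $l=0$; the representation $\mathrm{Sym}^l$ of Deligne's $\SL_2$, if
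$v$ is finite; or the representation induced from $(z/|z|)^l$, if $v$ is real. In each case $a(X)=x-l/2$. Under tensor
products the numbers $x$ add, and $l''\le l+l'$.

Let $a=\max(a(V),a(V^*))$. If $a<\frac12$, we take $\Sigma=\emptyset$. Otherwise, let $\Sigma$ be the set of weights of
those $V_j$ with $a(V_j)>a/2$. We claim that it is a simplex.

The cubic form defines an equivariant symmetric product $V\times V\to V^*\otimes\eta_v$, which we write as $w\times w'$.
By \eqref{E:add}, $X\times X'=0$ for all irreducible $X,X'\subset V$ with $a(X),a(X')>a/2$. Let $X\subset V_j$ be such a
constituent. The equation $w\times w=0$ defines the closed $\hat G$-orbit in $\mathbb P(V)$. The fixed points of the
connected center of $\hat L$ on this flag variety form finitely many closed $\hat L$-orbits. So the flag variety meets
$\mathbb P(V_j)$ in the unique closed $\hat L$-orbit, the Segre variety. Thus $X$ is a linear space of decomposable
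tensors, and it lies in $u\otimes B_j$ or in $A_j\otimes u$ for some vector $u$. The line $\C u$ is stable under the
Weil--Deligne group. By irreducibility, $A_j$ or $B_j$ is a line and $X=V_j$.

It follows that the product vanishes on the span of the weight vectors belonging to $\Sigma$. Weight vectors of distinct
non-adjacent weights have non-zero product, so the claim is proved.

The same argument applies to $\tilde\pi$. Applying Lemma~\ref{L:edge} to whichever of $\pi$ and $\tilde\pi$ attains $a$, we
get $a<1$. Therefore $\Sigma$ contains the weights of every $V_j$ with $a(V_j)\ge\frac12$. This completes the proof of
Proposition~\ref{P:local}.\qed

\subsection{Proof of Theorem~\ref{T:main} and Theorem~\ref{T:E7}}
By Proposition~\ref{P:local} and Lemma~\ref{L:edge}, every local factor $L(s,\pi_v,\rho)$ is holomorphic and non-zero for
$\Re(s)\ge1$. So $L(s,\pi,\rho)$ and all its partial $L$-functions have the same order at each point of this half-plane.
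This gives the assertion about $s=1$.

Let $\Re(s_0)\ge\frac12$. By Proposition~\ref{P:local} and Lemma~\ref{L:simplex}, for each $v\in S$ there is
$W_v\in\cW(\pi_v)$ such that $Z(s,W_v)/L(s,\pi_v,\rho)$ is holomorphic and non-zero at $s_0$. Then $L(s,\pi,\rho)$ has the
same order at $s_0$ as
\[
L^S(s,\pi,\rho)\prod_{v\in S}Z(s,W_v).
\]
By Corollaries~\ref{C:poles} and \ref{C:32}, this function is holomorphic at $s_0$, unless $s_0=1$ and $\eta$ satisfies the
condition in (E). In that case the pole is at most simple. The same holds for $\tilde\pi$, whose character is $\eta^{-1}$.
The functional equation (L1) now gives the assertions in $\Re(s)\le\frac12$.\qed

\end{document}
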